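\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\numberwithin{equation}{section}

\newcommand{\ms}{\mathsf{s}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\me}{\mathsf{e}}

\begin{document}

\title{Missing digits on polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M\subset(0,1)^d$ be an arc of the parabola, or of any other non-linear polynomial graph with rational coefficients. Write $K_{b,D}$ for the set of points whose digits in base $b$ lie in a set $D$. We prove that no algorithm can tell from $b$ and $D$ whether $M\cap K_{b,D}$ is infinite, even if $K_{b,D}$ has arbitrarily small dimension. Thus a problem posed by Yu (2023) is algorithmically unsolvable, already for one fixed curve. We prove a similar result for the digits of $n$ and $p(n)$. We also show that the problem of Endrullis, Shallit and Smith (2017), whether an automaton accepts a square, is undecidable for polynomials over a finite field of odd order, and for integers if automata are replaced by context-free grammars.
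\end{abstract}

\maketitle

\section{Introduction}

For integers $b,d\geq 2$ and a non-empty set $D\subset\{0,\ldots,b-1\}^d$, consider the \textit{missing digits set}
$$K_{b,D}=\Big\{\sum_{z\geq 1}\delta_z b^{-z}:\ \delta_z\in D\Big\},$$
of Hausdorff dimension $\log \#D/\log b$. In 2023, Yu~\cite[\S1.1]{Yu23} posed the problem of determining, for a non-degenerate analytic manifold $M\subset\mathbb{R}^d$ and given $b$ and $D$, whether or not $M\cap K_{b,D}$ is infinite. By Fourier analysis he came close to an answer when only a few digits are missing.

\begin{theo}[Yu (2023)]
Let $M\subset\mathbb{R}^d$ be a manifold of finite type and let $k\geq 1$. If $b$ is large in terms of $M$ and $k$, and $\#D\geq b^d-k$, then there is an $l\geq 0$ such that infinitely many points of $M$ have all their digits beyond the $l$-th place in $D$.
\end{theo}

The picture for integers is similar. The circle method gives an effective criterion as long as the set of digits is nearly full~\cite{Ma15}.

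\begin{theo}[Maynard (2015)]
Let $p(x)\in\mathbb{Z}[x]$ have degree $h$ and positive leading coefficient, and let $b>\exp(\exp(2h))$. Then infinitely many values of $p$ miss a given digit in base $b$ if and only if a certain $b$-adic density is positive. This condition can be tested by a finite computation.
\end{theo}

No criterion is known for small sets of digits. Squares with the digits $0$ and $1$ were studied by Mahler~\cite{Ma89}, and squares with three different digits in~\cite{GKKZ21}. The tables~\cite{OEIS} list integers $n$ such that both $n$ and $n^2$ use only prescribed decimal digits, and the infinite families are found case by case. In the real setting, Yu conjectured that a sufficiently curved algebraic manifold $M$ over $\mathbb{Q}$ meets $K_{b,D}$ in finitely many points, all rational, if $\dim M+\dim K_{b,D}<d$. This needs some exceptions: for $b\geq 4$ and every $u\geq 1$, the lacunary number $\sum_{j\geq 0}b^{-u2^j}$ and its square have only the digits $0,1,2$ (compare~\cite{Kn91}). One might still hope to classify such exceptions and so to answer the question for small sets. We show that there is no effective classification.

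Throughout, a \textit{polynomial arc} is a set $M=\gamma(I)\subset(0,1)^d$, where $I$ is a non-empty open interval and
$$\gamma(x)=(x,p_2(x),\ldots,p_d(x)),\qquad p_i(x)\in\mathbb{Q}[x],\quad \deg p_2\geq 2.$$
The basic examples are the parabola and the Veronese curves $(x,x^2,\ldots,x^d)$, $0<x<1$. A set $X\subset\{0,1\}^{\mathbb{N}}$ is \textit{effectively closed} if it consists of the infinite inputs on which some Turing machine runs forever. We always think of $X$ as given by such a machine.

\begin{theo}\label{mtheo}
Let $M$ be a polynomial arc and let $\varepsilon>0$. There is a rational point $P\in M$ with the following property. For every effectively closed set $X$ one can compute $b$ and $D$ such that $\dim K_{b,D}<\varepsilon$, $P\in K_{b,D}$, and there is a homeomorphism
$$\mathbb{N}\times X\ \longrightarrow\ (M\cap K_{b,D})\setminus\{P\}$$
which is computable together with its inverse. In particular, no algorithm decides from $b$ and $D$ whether $M\cap K_{b,D}$ is infinite.
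\end{theo}

For instance, let $X$ be the class of all sets that separate two recursively inseparable, recursively enumerable sets. Then the parabola meets a missing digits set of dimension $<\varepsilon$ in uncountably many points, exactly one of which is computable.

The theorem has a counterpart for integers, in which one set of digits serves for both coordinates.

\begin{theo}\label{itheo}
Let $q\geq 2$, and let $p(x)\in\mathbb{Z}[x]$ have degree $h\geq 2$ and positive leading coefficient. No algorithm decides, from a power $b$ of $q$ and a set $D\subset\{0,\ldots,b-1\}$, whether there are infinitely many positive integers $n$ coprime to $b$ such that all digits of $n$ and of $p(n)$ in base $b$ belong to $D$.
\end{theo}

The assumption on the degree is necessary in both theorems, since linear relations with rational coefficients are recognized by finite automata.

The closest undecidability results we know concern linear conditions. Dube~\cite{Du93} proved that one cannot decide whether a segment meets the attractor of an affine iterated function system; his maps have different contraction ratios. Endrullis, Shallit and Smith~\cite{ESS17} proved that one cannot decide whether an automaton accepts a pair of integers whose quotient is a power of the base. They end their paper by asking whether one can decide if a finite automaton accepts the binary expansion of a square. We do not answer this question, but we settle its context-free version and its function field analogue.

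\begin{theo}\label{stheo}
The following problems are undecidable.
\begin{itemize}
\item[(i)] For fixed $q\geq 2$: does a given context-free grammar generate the $q$-ary expansion of a square?
\item[(ii)] For a fixed finite field $\mathbb{F}$ of odd order: does a given finite automaton accept the string of coefficients of a square in $\mathbb{F}[x]$?
\end{itemize}
\end{theo}

The square of $\sum_j x^{2^j}$ has coefficient $1$ at the exponents $2^{j+1}$ and coefficient $2$ at the exponents $2^i+2^j$, $i<j$. The latter form a two-dimensional grid. We show that conditions on single digits can force both this grid and a tiling on it. The passage from machines to tilings is classical~\cite{Ro71,Ha74}. The bounded number of representations by sums of powers of two was exploited by Knight~\cite{Kn91}. We also need to cut the expansion of a polynomial value into non-interfering blocks, as is done for sums of digits by Hare, Laishram and Stoll~\cite{HLS11} and by Stoll~\cite{St12}. Our argument requires a terminating Taylor expansion, so it does not apply to the circle.

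\section{Proof of Theorem~\ref{mtheo}}

By a \textit{machine} we mean a deterministic Turing machine with a single tape, with cells $0,1,2,\ldots$, whose alphabet contains $0$ and $1$. At time $1$ the tape carries a sequence $\omega\in\{0,1\}^{\mathbb{N}}$ and the head scans cell $0$ in state $\kappa_0$. At each step the head moves right, moves left or stays, and at the first step it stays. The machine \textit{jams} if no instruction applies or if the head is sent off the tape. There may be an \textit{accepting} state, in which the machine idles forever. Every effectively closed set is the set of inputs on which some machine without accepting state never jams.

Fix a machine. A \textit{tile} has a bottom, a top, a left and a right colour, and an arbitrary \textit{phase} in $\mathbb{Z}/3\mathbb{Z}$. For every symbol $\alpha$ and state $\kappa$ we allow the quadruples of colours
$$(\alpha,\alpha,\circ,\circ),\qquad (\alpha,(\kappa,\alpha),\kappa_+,\circ),\qquad (\alpha,(\kappa,\alpha),\circ,\kappa_-).$$
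For every instruction that replaces $(\kappa,\alpha)$ by $(\kappa',\alpha')$ we also allow
$$((\kappa,\alpha),\alpha',\circ,\kappa'_+),\qquad ((\kappa,\alpha),\alpha',\kappa'_-,\circ)\qquad\mbox{or}\qquad ((\kappa,\alpha),(\kappa',\alpha'),\circ,\circ),$$
according as the head moves right, moves left or stays.

Write $t'\to t$ if the right colour of $t'$ is the left colour of $t$ and the phases agree. Write $t'\uparrow t$ if the top colour of $t'$ is the bottom colour of $t$ and the phase of $t$ exceeds that of $t'$ by one. A tile is called
\begin{itemize}
\item \textit{left} if its left colour is $\circ$;
\item \textit{right} if its right colour is $\circ$ and its bottom colour is $0$ or $1$;
\item \textit{initial} if both side colours are $\circ$, its bottom colour is $(\kappa_0,0)$ or $(\kappa_0,1)$, and its phase is $1$;
\item \textit{final} if its bottom colour contains no state other than the accepting one.
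\end{itemize}
A \textit{diagram} of height $J\in\{1,2,\ldots,\infty\}$ is a family of tiles $\tau(i,j)$, indexed by the integers $0\leq i<j\leq J$, with the following properties. We have $\tau(i-1,j)\to\tau(i,j)$ and $\tau(i,j-1)\uparrow\tau(i,j)$ whenever both tiles are defined. The tile $\tau(0,1)$ is initial. For $j\geq 2$, the tile $\tau(0,j)$ is left and $\tau(j-1,j)$ is right. If $J<\infty$, all tiles $\tau(i,J)$ are final.

Given a diagram, let $\omega_j$ be the symbol at the bottom of $\tau(j,j+1)$. If the bottom colours of a row contain exactly one state, then they determine all colours in that row, and the top colours describe the result of one step. By induction, the bottom colours of row $j$ describe the cells $0,\ldots,j-1$ at time $j$ on input $\omega$. Conversely, the head is in one of these cells at time $j+1$, so every step without a jam can be recorded by a row. Hence:
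\begin{itemize}
\item the diagrams of infinite height correspond bijectively to the inputs on which the machine never jams;
\item there is a diagram of finite height if and only if some input is accepted.
\end{itemize}

We next write diagrams on a line. Let $\Sigma$ consist of the tiles and three \textit{markers} $\ms,\mm,\me$ (start, middle, end). A \textit{labelling} $\lambda$ is a partial map from the positive integers, called positions, to $\Sigma$. A position is \textit{occupied} if $\lambda$ is defined there, and \textit{vacant} otherwise. For $u\geq 1$ and a diagram $\tau$ of height $J$, define $\lambda=\lambda_{u,\tau}$ by
\begin{equation}\label{standard}
\lambda(u2^j)=\begin{cases}\ms,& j=0,\\ \mm,& 0<j<J,\\ \me,& j=J,\end{cases}
\qquad \lambda(u(2^i+2^j))=\tau(i,j)\quad (0\leq i<j\leq J),
\end{equation}
leaving all other positions vacant.

For an arbitrary labelling, a position $z$ and $a,a'\in\Sigma$, put
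$$\mu_z(a,a')=\#\{(v,v'):\ v+v'=z,\ \lambda(v)=a,\ \lambda(v')=a'\}.$$
Let $\nu_z$ be the sum of $\mu_z(a,a')$ over all ordered pairs of markers. A marker $a$ \textit{meets} $z$ if $\mu_z(a,a')>0$ for some marker $a'$. Let $\Pi_z$ be the multiset in which a tile $t$ has multiplicity $\mu_z(\ms,t)+\mu_z(\mm,t)+\mu_z(\me,t)$. We call $z$ \textit{correct} if the following conditions hold.
\begin{itemize}
\item[(C1)] $\mu_z(\ms,\ms)\leq 1$.
\item[(C2)] $\lambda(z)\in\{\mm,\me\}$ if and only if $\nu_z=1$ and $\me$ does not meet $z$.
\item[(C3)] $\lambda(z)$ is a tile if and only if $\nu_z=2$.
\item[(C4)] If $\lambda(z)$ is a tile $t$, then $t$ is final whenever $\me$ meets $z$, and one of four cases occurs:
\begin{itemize}
\item[(a)] $\ms$ meets $z$, $\Pi_z$ is empty, and $t$ is initial;
\item[(b)] $\ms$ meets $z$, $\Pi_z=\{t'\}$ with $t'\uparrow t$, and $t$ is left;
\item[(c)] $\ms$ does not meet $z$, $\Pi_z=\{t'\}$ with $t'\to t$, and $t$ is right;
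\item[(d)] $\Pi_z=\{t',t''\}$ with $t'\to t$ and $t''\uparrow t$.
\end{itemize}
\end{itemize}
These conditions refer only to $\lambda(z)$ and the matrix $\mu_z$. The next lemma says that they characterize the labellings~(\ref{standard}). Its second part will rule out carries, and its third part is needed only in positive characteristic.

\begin{lem}\label{lemgrid}
\textup{(i)} The labellings in which every position is correct are the empty labelling and the labellings $\lambda_{u,\tau}$.

\textup{(ii)} If all positions $<z$ are correct, then for all $k\geq 1$ and $r\geq 0$ there are at most $(2k)!^2(r+2)^k$ ordered $k$-tuples of occupied positions with sum $z+r$.

\textup{(iii)} If all positions $<z$ are correct, then the correctness of $z$ is unaffected when the entries of $\mu_z$ are replaced by their least non-negative residues modulo an odd prime.
\end{lem}

\begin{proof}
The empty labelling is correct everywhere and satisfies (ii) and (iii). For any other labelling let $u$ be the least occupied position. Let $J$ be the least $j\geq 1$ with $\lambda(u2^j)=\me$, or $\infty$ if there is none. Call $\lambda$ \textit{standard up to} $v$ if on $[1,v]$ it has the shape~(\ref{standard}), where the $\tau(i,j)$ may be arbitrary tiles.

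The matrix $\mu_z$ involves only positions $\leq z-u$. Suppose that $\lambda$ is standard up to $z-u$. By uniqueness of binary expansions,
\begin{equation}\label{nu}
\nu_z=\begin{cases}
1,& z=u(2^j+2^j),\quad 0\leq j\leq J,\\
2,& z=u(2^i+2^j),\quad 0\leq i<j\leq J,\\
0,&\mbox{otherwise}.
\end{cases}
\end{equation}
In the first two cases $\me$ meets $z$ exactly when $j=J$. In the second case $\ms$ meets $z$ exactly when $i=0$. Moreover, an equation $2^l+(2^{i'}+2^{j'})=2^i+2^j$ with $i'<j'$ and $i<j$ forces $l=i'$ or $l=j'$, and then $(i',j')$ is $(i-1,j)$ or $(i,j-1)$, respectively. Therefore, in the second case,
\begin{equation}\label{Pi}
\Pi_z\mbox{ consists of those of }\tau(i-1,j),\ \tau(i,j-1)\mbox{ that are defined.}
\end{equation}

Now assume that all positions $<z$ are correct. We claim that
\begin{equation}\label{claim}
\begin{split}
&\lambda\mbox{ is standard up to }z-u-1,\\
&\mbox{and also up to }z-u\mbox{ unless }z-u>u\mbox{ and }\lambda(z-u)=\ms.
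\end{split}
\end{equation}
This is trivial if $z<2u$. Otherwise $u$ is correct and $\nu_u=0$, so $\lambda(u)=\ms$ by (C2) and (C3). A second $\ms$ at a position $v<z-u$ would violate (C1) at $u+v$. If $u<v\leq z-u$, the position $v$ does not carry $\ms$, and $\lambda$ is standard up to $v-1$, then (\ref{nu}), (C2) and (C3) at $v$ show that $\lambda$ is standard up to $v$. This proves~(\ref{claim}) by induction.

For (i), note first that $\lambda_{u,\tau}$ is correct everywhere by~(\ref{nu}) and~(\ref{Pi}). Conversely, a non-empty labelling that is correct everywhere has the shape~(\ref{standard}) by~(\ref{claim}). By~(\ref{Pi}), the cases (a)--(d) of (C4) apply, respectively, to
$$(i,j)=(0,1),\qquad 0=i<j-1,\qquad 0<i=j-1,\qquad 0<i<j-1.$$
We show by induction on $i+j$ that $\tau(i,j)$ has phase $j$, and that $t'=\tau(i-1,j)$ and $t''=\tau(i,j-1)$ in case (d). Only this case needs an argument. The phase of $t'$ exceeds that of $t''$ by one, while $\tau(i-1,j)$ and $\tau(i,j-1)$ have phases $j$ and $j-1$. As $1\not\equiv-1\bmod 3$, the two tiles cannot be interchanged. Thus (C4) says precisely that $\tau$ is a diagram.

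In (ii) we may assume $k\geq 2$, so that all entries of the tuple are $\leq z-u+r$. By~(\ref{claim}), an entry is either one of the $r+1$ integers in $[z-u,z-u+r]$, or of the form $u(2^i+2^j)/2$ with $i,j\geq 0$. For each entry choose one of the $r+1$ values or the second alternative. This gives $(r+2)^k$ cases. In each of them it remains to write a fixed number $S$ as an ordered sum of a fixed number $l\leq 2k$ of powers of two. A largest summand lies in $[S/l,S]$, so it has at most $l$ possible values and $l$ possible places. By induction on $l$ there are at most $l!^2$ such sums, and (ii) follows.

For (iii), in the exceptional case of~(\ref{claim}) we have $\mu_z(\ms,\ms)=2$, so (C1) fails both before and after reduction. In the other case, (\ref{nu}) shows that the entries for pairs of markers are at most $2$, and they do not change. The multiset $\Pi_z$ matters only if $\nu_z=2$, and then it has at most two elements by~(\ref{Pi}).
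\end{proof}

To pass from labellings to digits, fix $h\geq 2$ and take a variable $y_a$ for each $a\in\Sigma$. Put $y_{\lambda(v)}=0$ if $v$ is vacant, and
$$F_{k,z}=\sum_{v_1+\cdots+v_k=z}y_{\lambda(v_1)}\cdots y_{\lambda(v_k)},\qquad F_z=(F_{1,z},\ldots,F_{h,z}).$$
Thus $F_{1,z}=y_{\lambda(z)}$ and $F_{2,z}=\sum_{a,a'}\mu_z(a,a')y_ay_{a'}$. Set
$$R=2^h(2h)!^2.$$
A tuple $f=(f_1,\ldots,f_h)$ is \textit{admissible} if
\begin{itemize}
\item each $f_k$ is a form of degree $k$, possibly zero, with non-negative integer coefficients of sum at most $R$;
\item $f_1$ is a single variable or zero, and $f_2=\sum_{a,a'}\mu(a,a')y_ay_{a'}$ with a symmetric integer matrix $\mu$;
\item the letter or vacancy given by $f_1$ and the matrix $\mu$ satisfy (C1)--(C4).
\end{itemize}
The admissible tuples form a computable finite set, which contains the zero tuple. By Lemma~\ref{lemgrid}(ii) with $r=0$, whenever all positions $<z$ are correct we have
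\begin{equation}\label{admissible}
z\mbox{ is correct}\quad\Longleftrightarrow\quad F_z\mbox{ is admissible}.
\end{equation}

Number the letters as $a_1,\ldots,a_g$. For an integer $Q\geq 2$ and a polynomial $\varphi$ in the variables $y_a$, let $\varphi^*$ be its value at $y_{a_i}=Q^{(h+1)^i}$, $1\leq i\leq g$. This is Kronecker's substitution. It sends the monomials of degree $\leq h$ to distinct powers of $Q$ with exponents less than $(h+1)^{g+1}$, which gives the following.

\begin{prop}\label{split}
Let $\varphi$ have degree $\leq h$ and integer coefficients of absolute value $<Q$. Then $|\varphi^*|<Q^{(h+1)^{g+1}}$, and $\varphi^*=0$ only if $\varphi=0$.
\end{prop}

We are ready to construct $b$ and $D$. Take a machine without accepting state that defines $X$, and let $h$ be the largest degree of a coordinate of $\gamma$. Choose a rational $x_0\in I$ with $p_2''(x_0)\neq 0$ and put $P=\gamma(x_0)$. For a suitable integer $L\geq 1$,
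$$\gamma(x_0+Lx)=P+\sum_{k=1}^h c_kx^k,\qquad c_k\in\mathbb{Z}^d.$$
Let $C=\max_k|c_k|$, where $|\cdot|$ is the maximum norm, and take $Q=CR+1$. For a tuple $f$ of forms write
$$w(f)=\sum_{k=1}^h f_k^*\,c_k\in\mathbb{Z}^d.$$
The first coordinate of $w(f)$ is $Lf_1^*$. Put $Y=\max_a y_a^*$ and $A=hCY^h(2h)!^2$, so that $|w(f)|\leq 2^hA$ for admissible $f$. By Lemma~\ref{lemgrid}(ii), if all positions $<z$ are correct, then
\begin{equation}\label{wbound}
|w(F_{z+r})|\leq A(r+2)^h\qquad (r\geq 0).
\end{equation}

Now let $b-1$ be a multiple of the denominators of $P$, and set
$$D=\{(b-1)P+w(f):\ f\mbox{ admissible}\}.$$
The vectors $w(f)$ do not depend on $b$, and $P\in(0,1)^d$. We can therefore compute $b$ so large that $D\subset\{0,\ldots,b-1\}^d$, $\#D<b^\varepsilon$, $b>Y+1$, $x_0+LY/(b-1)\in I$, and
\begin{equation}\label{blarge}
\sum_{r\geq 1}2A(r+2)^hb^{-r}<1.
\end{equation}
Since $\sum_{z\geq 1}(b-1)b^{-z}=1$, the points of $K_{b,D}$ are exactly the sums
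\begin{equation}\label{points}
P+\sum_{z\geq 1}w(f^{(z)})\,b^{-z},\qquad f^{(z)}\mbox{ admissible}.
\end{equation}
On the other hand, to any labelling $\lambda$ we attach $\xi_\lambda=\sum_{z\geq 1}y^*_{\lambda(z)}b^{-z}$. Then $x_0+L\xi_\lambda\in I$, and multiplication of absolutely convergent series gives
\begin{equation}\label{expansion}
\gamma(x_0+L\xi_\lambda)=P+\sum_{z\geq 1}w(F_z)\,b^{-z}.
\end{equation}
If $\lambda$ is correct everywhere, this point lies in $M\cap K_{b,D}$ by~(\ref{admissible}).

Conversely, suppose that the point~(\ref{points}) lies on $M$. Define $\lambda$ by $y_{\lambda(z)}=f_1^{(z)}$. The first coordinate of~(\ref{points}) is $x_0+L\xi_\lambda$, so~(\ref{points}) and~(\ref{expansion}) are the same point. We prove by induction on $z$ that $w(f^{(z)})=w(F_z)$ and that $z$ is correct. If both assertions hold below $z$, then
$$w(f^{(z)})-w(F_z)=\sum_{r\geq 1}\big(w(F_{z+r})-w(f^{(z+r)})\big)b^{-r}.$$
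The left-hand side is an integer vector, and the right-hand side has norm $<1$ by~(\ref{wbound}) and~(\ref{blarge}). So both vanish. Let $c_k'$ be the second coordinate of $c_k$, and consider
$$\varphi=\sum_{k=1}^h c_k'\big(f_k^{(z)}-F_{k,z}\big).$$
We have $\varphi^*=0$, and the coefficients of $\varphi$ are at most $CR<Q$ in absolute value. Proposition~\ref{split} gives $\varphi=0$. Since $c_2'\neq 0$, the terms of degree two yield $f_2^{(z)}=F_{2,z}$. As $f_1^{(z)}=F_{1,z}$ and $f^{(z)}$ is admissible, $z$ is correct.

By Lemma~\ref{lemgrid}(i), the set $M\cap K_{b,D}$ therefore consists of $P$ and the points $\gamma(x_0+L\xi_\lambda)$ with $\lambda=\lambda_{u,\tau}$. Here $u\geq 1$ is arbitrary and $\tau$ is the diagram of some $\omega\in X$, because there are no diagrams of finite height. Each digit of $\xi_\lambda$ can be computed from $u$ and finitely many terms of $\omega$. In the other direction, the digits of $\xi_\lambda$ are at most $Y<b-1$, so each of them can be read off from a good enough approximation of $\xi_\lambda$. The first non-zero digit is at place $u$, and the digit at place $u(2^j+2^{j+1})$ gives $\omega_j$. This provides the required homeomorphism.

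Finally, to a given Turing machine we may attach the effectively closed set which is empty if the machine halts on the blank tape, and is $\{0,1\}^{\mathbb{N}}$ otherwise. Then $M\cap K_{b,D}$ is finite exactly when the machine halts. Theorem~\ref{mtheo} follows.

\section{Proof of Theorem~\ref{itheo}}\label{secint}

Fix a machine with an accepting state. It is undecidable whether such a machine accepts some input, and we reduce this question to the one in the theorem. As in~\cite{St12}, we begin with a translation that makes all coefficients positive:
$$p(n_0+x)=c_0+c_1x+\cdots+c_hx^h.$$
We take $n_0>1$ coprime to $q$ and so large that all $c_k$ are positive and
\begin{equation}\label{nlarge}
c_0>n_0,\qquad c_1>R,\qquad c_1n_0>c_0.
\end{equation}
This is possible because $c_1n_0/c_0\to h\geq 2$ as $n_0\to\infty$. Let $\mathcal{D}$ be the finite set of polynomials
$$n_0,\qquad c_0,\qquad y_a\quad(a\in\Sigma),\qquad \sum_{k=1}^h c_kf_k\quad(f\mbox{ admissible}).$$
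Their constant terms are at most $c_0$, and their coefficients in degree $k\geq 1$ are at most $Rc_k$. Put $C=\max_{0\leq k\leq h}c_k$. Let $Q$ be a power of $q$ larger than both $p(c_0)$ and $(c_1+1)CR$, and set
$$b=Q^{(h+1)^{g+1}},\qquad D=\{\varphi^*:\ \varphi\in\mathcal{D}\}.$$
By Proposition~\ref{split}, $D$ is a set of digits. It contains $0$, and all its elements other than $n_0$ and $c_0$ are divisible by $Q$.

Call a positive integer $n$ a \textit{solution} if it is coprime to $b$ and all digits of $n$ and $p(n)$ lie in $D$. We claim that the solutions are exactly the numbers
\begin{equation}\label{solutions}
n_\lambda=n_0+\sum_{z\geq 1}y^*_{\lambda(z)}b^z,
\end{equation}
where $\lambda$ is correct everywhere and has finitely many occupied positions. These numbers are solutions, by~(\ref{admissible}) and the identity
\begin{equation}\label{pexpansion}
p(n_\lambda)=c_0+\sum_{z\geq 1}\Big(\sum_{k=1}^hc_kF_{k,z}\Big)^*b^z.
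\end{equation}

For the converse, write a solution as $n=\sum_{z\geq 0}\varphi_z^*b^z$, with $p(n)=\sum_{z\geq 0}\psi_z^*b^z$ and $\varphi_z,\psi_z\in\mathcal{D}$. Since $n$ is coprime to $b$, we have $\varphi_0\in\{n_0,c_0\}$. If $\varphi_0=c_0$, then the last digit of $p(n)$ is $p(c_0)$. But $c_0=p(n_0)<p(c_0)<Q$, so this digit is not in $D$. Hence $\varphi_0=n_0$ and $\psi_0=c_0$.

Let $z\geq 1$, and suppose that $\lambda$ has been defined below $z$ so that each position $v<z$ is correct and satisfies
$$\varphi_v=y_{\lambda(v)},\qquad \psi_v=\sum_{k=1}^hc_kF_{k,v}.$$
The polynomial $H=\sum_{k=2}^hc_kF_{k,z}$ depends only on positions below $z$. By Lemma~\ref{lemgrid}(ii), its coefficients are at most $CR$. Expanding $p(n)$ modulo $b^{z+1}$ as in~(\ref{pexpansion}), we find
$$\psi_z^*\equiv(c_1\varphi_z+H)^*\bmod b.$$
Both polynomials have coefficients in $[0,Q)$. By Proposition~\ref{split}, both sides lie in $[0,b)$ and
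\begin{equation}\label{digit}
\psi_z=c_1\varphi_z+H.
\end{equation}
If $\varphi_z$ were $n_0$ or $c_0$, then by~(\ref{nlarge}) the constant term of $\psi_z$ would exceed $c_0$. If $\varphi_z$ were a non-zero polynomial $\sum_kc_kf_k$, then in some degree $k\geq 1$ the polynomial $\psi_z$ would have a coefficient at least $c_1c_k>Rc_k$. Neither can happen in $\mathcal{D}$. Thus $\varphi_z$ is zero or a single variable, and we define $\lambda$ at $z$ by $y_{\lambda(z)}=\varphi_z$.

Now~(\ref{digit}) reads $\psi_z=\sum_{k=1}^hc_kF_{k,z}$. This polynomial has no constant term, and its linear coefficients are divisible by $c_1>1$. As a member of $\mathcal{D}$, it must equal $\sum_kc_kf_k$ for an admissible $f$. Comparing homogeneous parts gives $F_z=f$, so $z$ is correct. The claim follows by induction.

By Lemma~\ref{lemgrid}(i), the solutions other than $n_0$ correspond to the labellings $\lambda_{u,\tau}$ with $\tau$ of finite height. If the machine accepts no input, then $n_0$ is the only solution. Otherwise there are infinitely many, since $u$ is arbitrary. This proves Theorem~\ref{itheo}.

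\section{Proof of Theorem~\ref{stheo}}

Here nothing may be assumed about the digits of the square root. In both parts we make the square contain a copy of the digits that have to be tested.

For (i), apply the construction of Section~\ref{secint} to $p(x)=x^2$, and put $D'=D\setminus\{n_0,n_0^2\}$. Since $Q>2CR$, twice an element of $D$ is still a digit in base $b$. Let $\mathcal{L}$ be the set of words $1\,0^i\,w$ in these digits, the most significant on the left, such that
\begin{itemize}
\item $|w|\leq 2i$, and $i+|w|$ is even;
\item $w$ consists of a word over $\{2\delta:\delta\in D'\}$ beginning with a non-zero digit, then the digit $2n_0$, then a word over $D'$, and finally the digit $n_0^2$.
\end{itemize}
The digit that follows $0^i$ is non-zero, so the decomposition $1\,0^i\,w$ is unique. The inequality $|w|\leq 2i$ is a context-free condition and the others are regular. Hence $\mathcal{L}$ is effectively context-free. The same is true after each digit other than the leading $1$ is replaced by its block of $\log_qb$ digits in base $q$. It remains to show that $\mathcal{L}$ represents a square if and only if there is a solution $n\neq n_0$.

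Given such a solution, (\ref{solutions}) and~(\ref{pexpansion}) show that for large $k$ the expansion of
$$(b^k+n)^2=b^{2k}+2nb^k+n^2$$
belongs to $\mathcal{L}$. Conversely, let a word of $\mathcal{L}$ with $i+|w|=2k$ represent a square, which we write as $(b^k+n)^2$ with $n\geq 1$. From $|w|\leq 4k/3$ we get $2n<b^{k/3}$. So the last $k$ digits represent $n^2$, and the preceding $k$ digits represent $2n$. Since $n^2\equiv n_0^2\bmod b$, the integer $n$ is coprime to $b$, and the last digit of $2n$ is not divisible by $Q$. Apart from its first and last digits, the word has only one digit not divisible by $Q$, namely $2n_0$. This is therefore where $2n$ ends. It follows that $n$ and $n^2$ have all their digits in $D$, and that $n>n_0$. Part (i) is proved.

\bigskip

For (ii), let $\ell$ be the characteristic of $\mathbb{F}$ and let $\rho\geq 5$ be a power of $\ell$. The condition on lengths can now be dropped, thanks to the derivative.

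\begin{lem}\label{lemsquare}
Let $U,V\in\mathbb{F}[x]$. Then $G=1+2xU(x^\rho)+x^2V(x^\rho)$ is a square in $\mathbb{F}[x]$ if and only if $V=U^2$.
\end{lem}

\begin{proof}
If $V=U^2$, then $G=(1+xU(x^\rho))^2$. For the converse, polynomials in $x^\rho$ have derivative zero, so that
$$G-xG'+\tfrac12x^2G''=1,\qquad 2GG''-G'^2=4\big(V(x^\rho)-U(x^\rho)^2\big).$$
Suppose that $G=S^2$ and $V\neq U^2$. The first identity shows that $S$ has no multiple root in the algebraic closure. The second becomes
$$S^3S''=V(x^\rho)-U(x^\rho)^2.$$
The right-hand side is a non-zero $\rho$-th power. In particular $\deg S\geq 2$, and each of the $\deg S$ roots of $S$ is a root of $S^3S''$ of multiplicity at least $\rho$. Hence $\rho\deg S\leq 4\deg S-2$, which is impossible.
\end{proof}

Fix again a machine with an accepting state. Let $\varphi^*\in\mathbb{F}[x]$ now denote the value of $\varphi$ at $y_{a_i}=x^{3^i}$, and put $m=3^{g+1}$. The monomials of degree $\leq 2$ become distinct powers of $x$ with exponents less than $m$. Call a pair $(f_1,f_2)$ \textit{allowed} if $f_1$ is a single variable or zero, $f_2=\sum_{a,a'}\mu(a,a')y_ay_{a'}$ with a symmetric matrix $\mu$ over $\{0,\ldots,\ell-1\}$, and these data satisfy (C1)--(C4). Let $\mathcal{G}$ be the set of polynomials $G$ as in Lemma~\ref{lemsquare} with
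$$U=\sum_{z\geq 1}\big(f_1^{(z)}\big)^*x^{mz}\neq 0,\qquad V=\sum_{z\geq 1}\big(f_2^{(z)}\big)^*x^{mz},$$
where the pairs $(f_1^{(z)},f_2^{(z)})$ are allowed and all but finitely many are zero.

Cut the coefficients of $G$ into blocks of length $\rho m$, starting from the constant term. The first block is $10\cdots0$. The others are taken freely from a finite list, and at least one of them comes from a pair with $f_1\neq 0$. We can therefore construct a finite automaton that accepts exactly the coefficient strings of the members of $\mathcal{G}$, in either order of reading.

Define $\lambda$ by $y_{\lambda(z)}=f_1^{(z)}$, so that $U^2=\sum_zF_{2,z}^*x^{mz}$. By Lemma~\ref{lemsquare}, and since $\ell$ is odd, $G$ is a square if and only if for every $z$ the matrix of $f_2^{(z)}$ is the reduction of $\mu_z$ modulo $\ell$. In that case Lemma~\ref{lemgrid}(iii) shows by induction that all positions are correct. Conversely, by the same lemma, every non-empty finite labelling that is correct everywhere yields a square in $\mathcal{G}$. So $\mathcal{G}$ contains a square if and only if there is a diagram of finite height, that is, if and only if the machine accepts some input. This ends the proof of Theorem~\ref{stheo}.

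\end{document}
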